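\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\title{Hausdorff-Young inequality on compact groups \\
for B-convex operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\fin}{\hspace*{\fill} $\Box$ \vskip0.2cm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\G}{\widehat{G}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\maketitle

\section*{Introduction}

Let $G$ be a compact group with Haar probability measure $\mu$, let
$1 < p \le 2$ and put $p' = p/(p-1)$. Kunze's extension \cite{Ku} of
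the Hausdorff-Young inequality controls the Schatten norms of the
Fourier coefficients of a function by its $L^p$ norm. For functions
with values in an operator space $E$ it takes the form
\begin{equation} \label{Kunze}
\Big( \sum_{\pi \in \G} d_\pi
\|\widehat f(\pi)\|_{S^{p'}_{d_\pi}(E)}^{p'} \Big)^{1/p'} \le K
\Big( \int_G \|f(g)\|_E^p \, d\mu(g) \Big)^{1/p},
\end{equation}
where $S^r_n(E)$ is Pisier's vector-valued Schatten class \cite{P2}.
Whether (\ref{Kunze}) holds depends on $E$. If $G$ is abelian, only
the norm of $E$ matters and we are in the theory of Fourier type
started by Peetre \cite{Pe}. There the basic question is settled by
a theorem of Bourgain \cite{B1,B2}. A Banach space satisfies the
inequality for some $p > 1$ on an infinite compact abelian group if
and only if it is B-convex, that is, it does not contain the spaces
$\ell^1_n$ uniformly.

The non-commutative theory is due to Garc\'{\i}a-Cuerva and Parcet
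\cite{GP1}. In their terminology, $E$ has Fourier type $p$ with
respect to $G$ when (\ref{Kunze}) holds in the completely bounded
sense, and Fourier cotype $p'$ is the corresponding property of the
inverse transform. Their Theorems 6.5 and 6.8 state that both
properties pass from $E$ to $L^r_E(\Omega)$ and $S^r(E)$ for $p \le r
\le p'$. The sharpness of this range was studied in \cite{GMP,JP},
and Lee \cite{L} carried the definitions over to unimodular groups.
These theorems assume that the inequality is already known for $E$
on the given group. We are not aware of a geometric criterion like
Bourgain's. The natural candidate is Parcet's notion \cite{Pa} of a
\emph{B-convex operator space}, one for which the Banach space
$S^2(E)$ is B-convex; see also \cite{JP}. However, Parcet showed that
the row and column spaces are B-convex and have no non-trivial type
in the completely bounded sense. The same is true of their Fourier
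type, so an analog of Bourgain's theorem has to be a statement about
inequality (\ref{Kunze}) itself.

In this paper we prove that analog. Fix $1 < r < \infty$ and an
infinite compact group $G$. Theorem \ref{Bourgain} says that
\emph{the Hausdorff-Young inequality holds on $G$ for
$S^r(E)$-valued functions, for some $p > 1$, if and only if $E$ is a
B-convex operator space}. In that case it holds for $S^r(E)$ and
$L^r_E(\Omega)$ on all compact groups, with one exponent and one
constant, and so does the inequality for the inverse transform. Thus,
as far as the validity of (\ref{Kunze}) for some $p>1$ is concerned,
the hypothesis of the two theorems of \cite{GP1} is replaced by a
strictly weaker one. The new hypothesis does not involve the group
and, for $S^r(E)$, cannot be weakened further.

We also locate the exponent. Let $q$ be the supremum of the classical
Fourier types of the Banach space $S^2(E)$. By Theorem \ref{Sharp},
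inequality (\ref{Kunze}) for $S^2(E)$-valued functions holds on every
compact group if
$$p' > \min \Big\{ q' + 1, \ \frac32 \, q' - 1 \Big\},$$
and fails on every infinite compact group if $p' < q'$. The interval
that we leave undecided has length at most $1$. For the other
standard form of the Hausdorff-Young inequality, in which the Fourier
coefficients are measured in the Hilbert-Schmidt norm, there is no
gap: the critical exponent is exactly $q$ for every infinite compact
group.

The outline of the proof is Bourgain's, see Chapter 13 of
\cite{HNVW}. One gains a power by submultiplicativity, transfers the
gain to arbitrary sets of frequencies by a random choice, and then
interpolates. His transfer step uses the commutativity of the group,
and our contribution is a substitute for it. We sample the kernel of
a convolution operator at random points and cut the resulting matrix
into blocks. Inside a block, the relevant entries tend to lie in
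different rows and columns, so that their norms can be read off from
the norm of the block.

The paper is arranged as follows. Section \ref{section1} contains the
facts on Schatten classes that we use and an inequality for block
matrices. In section \ref{section2} we define the inequalities under
study. The sampling argument is given in section \ref{section3}.
Sections \ref{section4} and \ref{section5} deal with sufficient and
necessary conditions respectively. In section \ref{section6} we
obtain the main theorems and discuss some examples.

\section{Schatten classes and block matrices}
\label{section1}

Throughout, $E$ is a non-zero operator space. A finite rectangular
matrix with entries in $E$ is regarded as an element of $S^r(E)$ by
adding zeros, and $\|\cdot\|_r$ denotes a scalar $r$-norm. The
following results are taken from Chapter 1 of \cite{P2}.

\begin{itemize}
\item[(a)] \textbf{Factorization}. For $1 \le r < \infty$,
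$$\|x\|_{S^r(E)} = \inf \big\{ \|a\|_{2r} \|x_0\|_{S^\infty(E)}
\|b\|_{2r} : \ x = a x_0 b \big\},$$
where $a$ and $b$ are scalar matrices. Hence the norm is invariant
under multiplication by unitaries on either side, $\|\tr \, x\|_E \le
\|x\|_{S^1(E)}$, and $\|x\|_{S^r_n(E)} \le n^{1/r - 1/s}
\|x\|_{S^s_n(E)}$ for $r \le s$.

\item[(b)] \textbf{Diagonals}. The projection onto block diagonal
matrices is contractive on $S^r(E)$, and the norm of a block diagonal
matrix is the $\ell^r$ sum of the norms of its blocks. The diagonal
of $S^r_n(E)$ is $\ell^r_n(E)$ as an operator space.

\item[(c)] \textbf{Duality and iteration}. We have $S^r_n(E)^\star =
S^{r'}_n(E^\star)$ for the pairing $\sum_{ij} \langle x_{ij}, x'_{ij}
\rangle$, and $S^2(S^2(E)) \simeq S^2(E)$ completely isometrically.
If $F$ is a subspace of $E$, then $S^r(F)$ is a subspace of $S^r(E)$.

\item[(d)] \textbf{Complex interpolation}. If $1/r = (1-\theta)/r_0 +
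\theta/r_1$, then $[S^{r_0}_n(E_0), S^{r_1}_n(E_1)]_\theta =
S^r_n([E_0,E_1]_\theta)$ completely isometrically.
\end{itemize}

Let $X$ be a non-zero Banach space and $H$ a finite abelian group. We
denote by $\omega_H(X)$ the least constant such that
$$\Big( \frac{1}{|H|} \sum_{\chi \in \widehat H} \Big\| \sum_{h \in
H} \chi(h) x_h \Big\|^2 \Big)^{1/2} \le \omega_H(X) \Big( \sum_{h \in
H} \|x_h\|^2 \Big)^{1/2}$$
for all $x_h \in X$. It is the norm of the unitary matrix $|H|^{-1/2}
(\chi(h))$ on $X$-valued $\ell^2$, and $1 \le \omega_H(X) \le
|H|^{1/2}$. The inverse and the transpose of this matrix are obtained
from it by permuting rows and columns. Therefore the reverse
inequality holds with the same constant, and $\omega_H(X^\star) =
\omega_H(X)$.

\begin{Def}
\emph{Let $k,l \ge 1$ be integers. Take a finite matrix $x$ with
entries in $E$, split its rows into at most $k$ groups and its
columns into at most $l$ groups, and call $x_{st}$ the resulting
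blocks. The \textbf{block constant} $\Gamma_E(k,l)$ is the least
number such that, for all such matrices and splittings,}
$$\Big( \sum_{s,t} \|x_{st}\|_{S^2(E)}^2 \Big)^{1/2} \le
\Gamma_E(k,l) \, \|x\|_{S^2(E)}.$$
\end{Def}

\begin{Lem} \label{Blocks} The function $\Gamma_E$ is non-decreasing
in each variable and has the following properties.
\begin{itemize}
\item[$1.$] $\Gamma_E(k_1k_2,l_1l_2) \le \Gamma_E(k_1,l_1) \,
\Gamma_E(k_2,l_2)$.
\item[$2.$] $\Gamma_E(1,l) \le l^{1/4}$ and $\Gamma_E(l,1) \le
l^{1/4}$.
\item[$3.$] $\Gamma_E(|H|,|H|) \le \omega_H(S^2(E))$ for every finite
abelian group $H$.
\end{itemize}
\end{Lem}

\emph{Proof}. Monotonicity is clear, and property 1 follows by
splitting in two stages. For property 2, write $x = a x_0 b$ and let
$P_t$ be the coordinate projections onto the groups of columns. Then
$\|xP_t\|_{S^2(E)} \le \|a\|_4 \|x_0\|_{S^\infty(E)} \|bP_t\|_4$ and
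$$\sum_t \|bP_t\|_4^2 \le l^{1/2} \Big( \sum_t \|P_t b^\star b
P_t\|_2^2 \Big)^{1/2} \le l^{1/2} \|b\|_4^2.$$
Rows are treated in the same way.

For property 3, label the groups of rows and the groups of columns by
the elements of $H$, allowing empty groups. Let $x^h$ be the matrix
obtained from $x$ by keeping the blocks $x_{st}$ with $s - t = h$ and
putting zeros elsewhere. For each character $\chi$, the matrix
$\sum_h \chi(h) x^h$ is the product of $x$ with two diagonal
unitaries, so it has the same norm as $x$. Hence
$$\sum_{h \in H} \|x^h\|_{S^2(E)}^2 \le \omega_H(S^2(E))^2 \,
\|x\|_{S^2(E)}^2.$$
Up to permutations of rows and columns, $x^h$ is block diagonal. By
(b), the left side equals $\sum_{s,t} \|x_{st}\|^2_{S^2(E)}$. \fin

\section{Bounded Fourier type and cotype}
\label{section2}

Let $G$ be a compact Hausdorff group. We write $\M$ for the algebra
of finitely supported families $a = (a^\pi)_{\pi \in \G}$ with $a^\pi
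\in M_{d_\pi}$, and we put
$$\tau(a) = \sum_{\pi \in \G} d_\pi \tr(a^\pi), \qquad \|a\|_r =
\tau(|a|^r)^{1/r}, \qquad \lambda(g) = (\pi(g))_{\pi \in \G}.$$
Note that $\tau(e)$ is an integer for every projection $e \in \M$.
For $f \in L^1_E(G)$ and $y \in \M \otimes E$, the Fourier transform
and its inverse are
$$\widehat f(\pi) = \int_G \pi(g)^\star \otimes f(g) \, d\mu(g),
\qquad \check y(g) = \tau(y \lambda(g)) \in E.$$
Plancherel's theorem says that $\|\check a\|_{L^2(G)} = \|a\|_2$ for
$a \in \M$. We use two scales of norms on the dual object:
$$\|y\|_{\Le^r_E} = \Big( \sum_{\pi} d_\pi
\|y^\pi\|^r_{S^r_{d_\pi}(E)} \Big)^{1/r}, \qquad \|y\|_{\ell^r_E} =
\Big( \sum_{\pi} d_\pi^{2 - r/2} \|y^\pi\|^r_{S^2_{d_\pi}(E)}
\Big)^{1/r},$$
together with $\|y\|_{\Le^\infty_E} = \sup_\pi
\|y^\pi\|_{S^\infty_{d_\pi}(E)}$. The first scale is that of
\cite{GP1}. For the scalar case of the second, see Chapter 10 of
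\cite{RT}. Applying (a) to each $y^\pi$, with the two scalar factors
normalized to have equal norms, we get for $y \in \M \otimes E$
\begin{equation} \label{Factor}
\|y\|_{\Le^r_E} = \inf \big\{ \|a\|_{2r} \|x\|_{\Le^\infty_E}
\|b\|_{2r} : \ y = axb, \ \ a,b \in \M, \ \ x \in \M \otimes E
\big\}.
\end{equation}
By polar decomposition, $a$ and $b$ may be taken positive. It also
follows from (a) that $\|\check y(g)\|_E \le \|y\|_{\Le^1_E}$ and
that, for $1 \le p \le 2 \le s < \infty$,
\begin{equation} \label{Scales}
\|y\|_{\Le^p_E} \le \|y\|_{\ell^p_E}, \qquad \|y\|_{\ell^{s}_E} \le
\|y\|_{\Le^{s}_E}.
\end{equation}

\begin{Def}
\emph{Let $1 < p \le 2$. We say that $E$ has \textbf{bounded Fourier
type} $p$, respectively \textbf{bounded Fourier cotype} $p'$, with
respect to $G$ if there is a constant $K$ such that
$$\|\widehat f\|_{\Le^{p'}_E} \le K \|f\|_{L^p_E(G)}, \qquad
\mbox{respectively} \qquad \|\check y\|_{L^{p'}_E(G)} \le K
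\|y\|_{\Le^p_E},$$
for all $f \in L^p_E(G)$ and $y \in \M \otimes E$. Replacing $\Le$ by
$\ell$, we obtain the notions of \textbf{Hilbert-Schmidt Fourier
type} $p$ and \textbf{cotype} $p'$.}
\end{Def}

The first two notions appear in \cite{GP2} as Banach Fourier type and
cotype. They follow from the completely bounded notions of \cite{GP1}
and, by (\ref{Scales}), they imply the Hilbert-Schmidt ones. All four
properties pass to subspaces of $E$. They also pass, with the same
constant, to the quotients of $G$, as one sees by lifting functions.
The duality theorem of \cite{GP1} has the following counterpart.

\begin{Lem} \label{Duality} One of the spaces $E$, $E^\star$ has
bounded Fourier type $p$ with respect to $G$ if and only if the other
has bounded Fourier cotype $p'$, with the same constant. The same is
true of the Hilbert-Schmidt notions.
\end{Lem}

\emph{Proof}. If $f$ takes values in one of the spaces and $y$ in the
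other, then
$$\sum_\pi d_\pi \sum_{i,j} \big\langle \widehat f(\pi)_{ij},
y^\pi_{ij} \big\rangle = \int_G \Big\langle f(g), \sum_\pi d_\pi
\tr \big( y^\pi \, \overline{\pi}(g) \big) \Big\rangle \, d\mu(g).$$
Conjugation permutes $\G$, so the sum on the right is the inverse
transform of an element with the same norms as $y$. By (c), and since
the Bochner spaces involved norm each other, each of the two
properties says that this bilinear form is bounded by $K \|f\|_p
\|y\|_{\Le^p}$. In the Hilbert-Schmidt case the bound is $K \|f\|_p
\|y\|_{\ell^p}$. \fin

\section{A local Plancherel inequality}
\label{section3}

The next estimate is the key to the paper. It holds for every
operator space, and it reduces the Fourier transform on an arbitrary
compact group to the block constants. We write $\lceil t \rceil$ for
the least integer $\ge t$.

\begin{The} \label{Local} Let $e, e' \in \M$ be non-zero projections
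and let $A \subset G$ be a Borel set. Let $M, N > 0$ satisfy $M \ge
\mu(A) \tau(e)$ and $N \ge \mu(A) \tau(e')$. Then, for every $y \in
\M \otimes E$ with $y = eye'$,
$$\Big( \int_A \|\check y(g)\|_E^2 \, d\mu(g) \Big)^{1/2} \le 2 \,
\Gamma_E \big( \lceil 4M \rceil, \lceil 4N \rceil \big) \,
\|y\|_{\Le^2_E}.$$
\end{The}

\emph{Proof}. Put $m = \tau(e)$ and $n = \tau(e')$. Choose $(u_1,
\ldots, u_m, v_1, \ldots, v_n)$ at random according to the Haar
measure of $G^{m+n}$, and consider the $m \times n$ matrix $Y$ with
entries
$$Y_{ij} = \check y(v_j u_i^{-1}) \in E.$$
We estimate the mean square of its norm from above and from below.

\vskip5pt

\emph{Step} 1. We claim that
\begin{equation} \label{Upper}
\Ex \, \|Y\|_{S^2(E)}^2 \le 2mn \, \|y\|_{\Le^2_E}^2.
\end{equation}
Write $y = axb$ with $\|x\|_{\Le^\infty_E} \le 1$. We may assume that
$a = ea$ and $b = be'$. Let $\Sigma \subset \G$ be a finite set
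containing the supports of $a$, $x$ and $b$, and let $\Hi$ be the
space $\bigoplus_{\pi \in \Sigma} M_{d_\pi}$ with the inner product
$\tau(\xi^\star \zeta)$. Left multiplication is a $\star$-representation
on $\Hi$. Hence $x$ gives an element $\widetilde x$ of
$\mathcal{B}(\Hi) \otimes_{\min} E$ of norm at most $1$. Define $U:
\C^m \to \Hi$ and $V: \C^n \to \Hi$ on the canonical bases by
$$U \delta_i = a^\star \lambda(u_i), \qquad V \delta_j = b
\lambda(v_j).$$
Since $Y_{ij} = \tau(\lambda(u_i)^\star axb \lambda(v_j))$, we have
$Y = U^\star \widetilde x V$. By (a), it follows that $\|Y\|_{S^2(E)}
\le \|U\|_4 \|V\|_4$. Now
$$\|U\|_4^4 = \|U^\star U\|_2^2 = \sum_{i,i'=1}^m \big| \tau \big(
aa^\star \lambda(u_{i'} u_i^{-1}) \big) \big|^2.$$
By Plancherel's theorem, each term with $i \ne i'$ has mean
$\|a\|_4^4$. Each diagonal term equals $\tau(eaa^\star)^2$, which is
at most $m \|a\|_4^4$ by the Cauchy-Schwarz inequality. Thus $\Ex
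\|U\|_4^4 \le 2m^2 \|a\|_4^4$, and similarly $\Ex \|V\|_4^4 \le 2n^2
\|b\|_4^4$. Therefore
$$\Ex \, \|Y\|^2_{S^2(E)} \le \big( \Ex \|U\|_4^4 \ \Ex \|V\|_4^4
\big)^{1/2} \le 2mn \, \|a\|_4^2 \|b\|_4^2,$$
and (\ref{Upper}) follows from (\ref{Factor}).

\vskip5pt

\emph{Step} 2. Let $k = \lceil 4M \rceil$ and $l = \lceil 4N \rceil$.
Fix a splitting of the rows into at most $k$ groups of size at most
$\lceil m/k \rceil$, and of the columns into at most $l$ groups of
size at most $\lceil n/l \rceil$. Call a position $(i,j)$
\emph{marked} if $v_j u_i^{-1} \in A$. Call it \emph{isolated} if it
is marked and no other marked position of the same block lies in its
row or in its column.

The isolated positions of a block occupy different rows and different
columns. After permuting rows and columns they lie on the diagonal of
the block. Applying (b) to each block and summing, we obtain
\begin{equation} \label{Isolated}
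\sum_{(i,j) \ \mathrm{isolated}} \|Y_{ij}\|_E^2 \le \Gamma_E(k,l)^2
\, \|Y\|^2_{S^2(E)}.
\end{equation}
Now fix $(i,j)$ and condition on $u_i$ and $v_j$. This determines
$Y_{ij}$ and whether $(i,j)$ is marked. Every other position in row
$i$ or column $j$ is marked with conditional probability $\mu(A)$,
and fewer than $m/k + n/l$ of these positions belong to the block of
$(i,j)$. So a marked position fails to be isolated with conditional
probability at most
$$\mu(A) \Big( \frac mk + \frac nl \Big) \le \frac Mk + \frac Nl \le
\frac12.$$
As $v_j u_i^{-1}$ has distribution $\mu$, the mean of the left side
of (\ref{Isolated}) is at least
$$\frac{mn}{2} \int_A \|\check y(g)\|_E^2 \, d\mu(g).$$
Combining this with (\ref{Upper}) proves the theorem. \fin

\section{Sufficient conditions}
\label{section4}

To pass from Theorem \ref{Local} to the Hausdorff-Young inequality we
use the usual dyadic decomposition of real interpolation.

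\begin{Lem} \label{Dyadic} Let $a \in \M$ be positive and $1 \le r <
\infty$. There are pairwise orthogonal spectral projections $e_i$ of
$a$, $i \in \Z$, such that
$$a = \sum_i ae_i, \qquad \tau(e_i) \le 2^i, \qquad \sum_i 2^i
\|ae_i\|_\infty^r \le 4 \|a\|_r^r.$$
The same holds for a bounded Borel function $a \ge 0$ on $G$, with
$\mu$ in place of $\tau$.
\end{Lem}

\emph{Proof}. Let $s(t)$ be the decreasing rearrangement of $a$ with
respect to $\tau$, and let $e_i$ be the spectral projection of $a$
for the interval $(s(2^i), s(2^{i-1})]$. The first two assertions
follow from the definition of $s$. For the third, sum the
inequalities $2^i s(2^{i-1})^r \le 4 \int_{2^{i-2}}^{2^{i-1}} s(t)^r
dt$. \fin

\begin{Pro} \label{Sufficient} Let $0 \le \delta < 1/2$ and $\delta/2
\le \eta \le \delta$. Assume that
\begin{equation} \label{Growth}
\Gamma_E(k,l) \le K \min(k,l)^{\delta - \eta} \max(k,l)^{\eta} \qquad
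\mbox{for all} \ \ k,l \ge 1.
\end{equation}
Then, with respect to every compact group,
\begin{itemize}
\item[$1.$] $E$ has Hilbert-Schmidt Fourier cotype $p'$ if \
$\displaystyle \frac{1}{1/2 - \delta} < p' < \infty$.
\item[$2.$] $E$ has bounded Fourier cotype $p'$ if \ $\displaystyle
\frac{1 + 2\eta - \delta}{1/2 - \delta} < p' < \infty$.
\end{itemize}
The constants depend only on $K$, $\delta$, $\eta$ and $p$.
\end{Pro}

\emph{Proof}. The symbol $\lesssim$ hides constants depending only on
these four numbers. Let $y \in \M \otimes E$ and let $\phi \ge 0$ be
a bounded Borel function with $\|\phi\|_p \le 1$. It suffices to
bound $\int \phi \|\check y\|_E \, d\mu$. By Lemma \ref{Dyadic},
$\phi$ is carried by disjoint sets $A_k$, $k \in \Z$, with $\mu(A_k)
\le 2^k$ and such that the numbers $\gamma_k = 2^{k/p} \|\phi
1_{A_k}\|_\infty$ satisfy $\|\gamma\|_{p'} \le \|\gamma\|_p \le 4$.

\vskip5pt

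\noindent \textbf{1. The Hilbert-Schmidt norm}. Define a central
element $c \in \M$ by letting $c^\pi$ be the scalar $d_\pi^{-1/2}
\|y^\pi\|_{S^2(E)}$. Then $\|zy\|_{\ell^r_E} = \|zc\|_r$ for every
central projection $z$ and every $1 \le r < \infty$. Let $z_i$ be the
projections given by Lemma \ref{Dyadic} for $c$, which are central,
and put $\alpha_i = 2^{i/p} \|cz_i\|_\infty$. Then $\|\alpha\|_p \le
4 \|y\|_{\ell^p_E}$ and, by (\ref{Scales}),
$$\|z_i y\|_{\Le^1_E} \le 2^i \|cz_i\|_\infty, \qquad \|z_i
y\|_{\Le^2_E} \le 2^{i/2} \|cz_i\|_\infty.$$
If $i + k < 0$, we use the first bound to estimate the inverse
transform of $z_iy$ pointwise. If $i + k \ge 0$, we use the second
bound, the Cauchy-Schwarz inequality and Theorem \ref{Local} with $M
= N = 2^{i+k}$. The result is
$$\int_{A_k} \phi \, \|(z_iy)^{\vee}\|_E \, d\mu \lesssim \alpha_i
\gamma_k \, \kappa(i+k),$$
where $\kappa(u) = 2^{u/p'}$ for $u < 0$ and $\kappa(u) = 2^{u(1/2 +
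\delta - 1/p)}$ for $u \ge 0$. The hypothesis on $p$ makes $\kappa$
summable over $\Z$. Summing over $i$ and $k$ and applying H\"older's
inequality, we get
$$\int_G \phi \|\check y\|_E \, d\mu \lesssim \|\kappa\|_1
\|\alpha\|_p \|\gamma\|_{p'} \lesssim \|y\|_{\ell^p_E}.$$

\noindent \textbf{2. The Schatten norm}. Let $e, e', A, M, N$ be as
in Theorem \ref{Local}, let $\|x\|_{\Le^\infty_E} \le 1$, and put
$$I = \int_A \|(exe')^{\vee}(g)\|_E \, d\mu(g).$$
We have $(exe')^\vee(g) = \tau(e \, x \, e' \lambda(g) e)$. By
(\ref{Factor}) with $r = 1$, its norm is at most $\|e\|_2 \|e'
\lambda(g) e\|_2 \le \tau(e)$. Symmetrically, it is at most
$\tau(e')$. Hence
\begin{equation} \label{Trivial}
I \le \min(M,N).
\end{equation}
On the other hand, (\ref{Factor}) gives $\|exe'\|_{\Le^2_E} \le
(\tau(e) \tau(e'))^{1/4}$. If $M, N \ge 1$, then the Cauchy-Schwarz
inequality, Theorem \ref{Local} and (\ref{Growth}) yield
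\begin{equation} \label{Gain}
I \lesssim \min(M,N)^{1/4 + \delta - \eta} \max(M,N)^{1/4 + \eta}.
\end{equation}
Let $w = (1 + 2\eta - \delta)^{-1} \in (0,1]$. Take the geometric
mean of (\ref{Trivial}) and (\ref{Gain}) with weights $1 - w$ and
$w$. The two exponents become equal, and we obtain
\begin{equation} \label{Balanced}
I \lesssim (MN)^\sigma \quad \mbox{for} \ \ M,N \ge 1, \qquad
\mbox{where} \ \ \sigma = w (1/4 + \eta).
\end{equation}
Since $1 - 2\sigma = w(1/2 - \delta)$, the hypothesis on $p$ means
that $2\sigma < 1/p < 1$.

Now write $y = axb$ with $a, b \ge 0$ and $\|x\|_{\Le^\infty_E} \le
1$. Lemma \ref{Dyadic} with $r = 2p$ gives projections $e_i$ for $a$
and $e'_j$ for $b$. The numbers
$$\alpha_i = 2^{i/(2p)} \|ae_i\|_\infty, \qquad \beta_j = 2^{j/(2p)}
\|be'_j\|_\infty$$
satisfy $\|\alpha\|_{2p} \le 2 \|a\|_{2p}$ and $\|\beta\|_{2p} \le 2
\|b\|_{2p}$. We have $y = \sum_{i,j} e_i y e'_j$ and
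$\|e_iye'_j\|_{\Le^\infty_E} \le \|ae_i\|_\infty \|be'_j\|_\infty$.
Applying (\ref{Trivial}) and (\ref{Balanced}) with $M = 2^{i+k}$ and
$N = 2^{j+k}$, we find
$$\int_G \phi \|\check y\|_E \, d\mu \lesssim \sum_{i,j,k} \alpha_i
\beta_j \gamma_k \, \kappa(i+k,j+k),$$
where now
$$\kappa(u,v) = 2^{-(u+v)/(2p)} \times \left\{ \begin{array}{ll}
2^{\sigma(u+v)} & \mbox{if} \ u,v \ge 0, \\ 2^{\min(u,v)} &
\mbox{otherwise.} \end{array} \right.$$
This function is summable over $\Z^2$. On the positive quadrant this
follows from $2\sigma < 1/p$. For $u < 0$ we have $\sum_{v \ge u}
\kappa(u,v) \lesssim 2^{u/p'}$, and the remaining region is symmetric
to this one. For fixed $u$ and $v$, H\"older's inequality gives
$$\sum_k \alpha_{u-k} \beta_{v-k} \gamma_k \le \|\alpha\|_{2p}
\|\beta\|_{2p} \|\gamma\|_{p'} \lesssim \|a\|_{2p} \|b\|_{2p}.$$
We conclude by taking the infimum in (\ref{Factor}). \fin

\section{Necessary conditions}
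\label{section5}

We now go back from an arbitrary infinite compact group to finite
abelian groups. The idea of testing on disjoint translates of a
central function with small support comes from \cite{GMP}. It
requires a local lower bound for the Hausdorff-Young constant. The
sharp bound for central functions is in \cite{CMMP}, but an
elementary one is enough here.

\begin{Pro} \label{Necessary} Let $F$ be an operator space with
Hilbert-Schmidt Fourier type $p$, or with Hilbert-Schmidt Fourier
cotype $p'$, with respect to an infinite compact group $G$. Then
there are a constant $K'$ and finite abelian groups $H$ of
arbitrarily large order such that
$$\omega_H(F) \le K' \, |H|^{1/p - 1/2}.$$
\end{Pro}

\emph{Proof}. By Lemma \ref{Duality} and the equality
$\omega_H(F^\star) = \omega_H(F)$, we may assume that $F$ has
Hilbert-Schmidt Fourier type $p$, say with constant $K$.

\vskip5pt

\emph{Step} 1. By the Peter-Weyl theorem, either $G$ has a quotient
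which is a Lie group of positive dimension, or it has finite
quotients of arbitrarily large order. In the first case the quotient
contains a circle, and hence cyclic groups of all orders. In the
second case the quotients have Sylow subgroups $P$ of arbitrarily
large order. A maximal normal abelian subgroup $H$ of $P$ is its own
centralizer in $P$, so $|P| \le |H| \, |\mathrm{Aut}(H)|$ and $H$ is
large as well.

So let $H$ be a finite abelian subgroup, as large as we wish, of one
of these quotients $Q$. From now on we work on $Q$. There is a
symmetric neighborhood $W$ of the identity, invariant under
conjugation, such that the sets $hW$ with $h \in H$ are disjoint and
$\mu(W^2) \le D \mu(W)$, with $D \ge 1$ independent of $H$. If $Q$ is
finite, take $W = \{1\}$ and $D = 1$. Otherwise take a small ball for
a bi-invariant Riemannian metric and $D = 2^{1 + \dim Q}$.

\vskip5pt

\emph{Step} 2. The function $1_W$ is central, so its Fourier
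coefficients are scalars $c^\pi$. We claim that
\begin{equation} \label{Bump}
\|c\|_{p'} = \Big( \sum_\pi d_\pi^2 |c^\pi|^{p'} \Big)^{1/p'} \ge
D^{-1} \mu(W)^{1/p}.
\end{equation}
Indeed, $\psi = \mu(W)^{-1} 1_{W^2} * 1_W$ equals $1$ on $W$. By
Plancherel's theorem $\|\widehat \psi\|_1 \le D^{1/2}$, while
$\|\widehat \psi\|_\infty \le \|\psi\|_1 \le D \mu(W)$. Hence
$\|\widehat \psi\|_p \le D \mu(W)^{1/p'}$. Now (\ref{Bump}) follows
from $\mu(W) = \int 1_W \psi \, d\mu \le \|c\|_{p'} \|\widehat
\psi\|_p$.

\vskip5pt

\emph{Step} 3. Given vectors $x_h \in F$ and $\chi \in \widehat H$,
put
$$X(\chi) = \sum_{h \in H} \chi(h) x_h, \qquad f_\chi = \sum_{h \in
H} \chi(h) 1_{h^{-1}W} \, x_h.$$
Then $\widehat{f_\chi}(\pi) = c^\pi \sum_h \chi(h) \pi(h) \otimes
x_h$. The restriction of $\pi$ to $H$ is a direct sum of characters
$\chi_1, \ldots, \chi_{d_\pi}$, so (b) gives
$$\frac{1}{d_\pi} \|\widehat{f_\chi}(\pi)\|_{S^2(F)}^2 =
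\frac{|c^\pi|^2}{d_\pi} \sum_{j=1}^{d_\pi} \|X(\chi \chi_j)\|^2.$$
The average of this quantity over $\chi \in \widehat H$ is $|c^\pi|^2
\, \Ex_\chi \|X(\chi)\|^2$. Since $p' \ge 2$, Jensen's inequality and
the hypothesis yield
$$\|c\|_{p'} \big( \Ex_\chi \|X(\chi)\|^2 \big)^{1/2} \le \big(
\Ex_\chi \|\widehat{f_\chi}\|_{\ell^{p'}_F}^{p'} \big)^{1/p'} \le K
\mu(W)^{1/p} \Big( \sum_h \|x_h\|^p \Big)^{1/p}.$$
By (\ref{Bump}) and H\"older's inequality, $\omega_H(F) \le KD
|H|^{1/p - 1/2}$. \fin

\section{Lebesgue spaces and Schatten classes}
\label{section6}

Let $q(E)$ be the supremum of the exponents $q \in [1,2]$ for which
the Banach space $X = S^2(E)$ has Fourier type $q$ in the classical
sense, that is, for which the Fourier transform is bounded from
$L^q_X(\T)$ to $L^{q'}_X(\Z)$. By Bourgain's theorem \cite{B1,B2},
$E$ is a B-convex operator space if and only if $q(E) > 1$.

\begin{The} \label{Sharp} Let $E$ be an operator space, $q = q(E)$
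and $1 < p \le 2$. Let $G$ be a compact group.
\begin{itemize}
\item[$1.$] If $p < q$, then $S^2(E)$ has Hilbert-Schmidt Fourier
type $p$ and cotype $p'$ with respect to $G$.
\item[$2.$] If $p' > \min \{ q' + 1, \frac32 q' - 1 \}$, then
$S^2(E)$ has bounded Fourier type $p$ and cotype $p'$ with respect to
$G$.
\item[$3.$] If $p > q$ and $G$ is infinite, then $S^2(E)$ has none of
these four properties.
\end{itemize}
The constants in $1$ and $2$ do not depend on $G$. Moreover,
\begin{equation} \label{Formula}
\frac1q - \frac12 = \inf_H \frac{\log \omega_H(S^2(E))}{\log |H|},
\end{equation}
where $H$ runs over the non-trivial finite abelian groups.
\end{The}

\emph{Proof}. Let $\delta_0 \in [0,1/2]$ be the infimum in
(\ref{Formula}) and define $q_0$ by $1/q_0 = 1/2 + \delta_0$. We
prove the three assertions with $q_0$ in place of $q$. This is
enough, because assertions 1 and 3 for $G = \T$ then show that $q_0 =
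q$.

Assertion 3 follows from (\ref{Scales}) and Proposition
\ref{Necessary}. The other two are void if $\delta_0 = 1/2$.
Otherwise, let $\delta_0 < \delta < 1/2$ and choose $H$ with
$\omega_H(S^2(E)) \le |H|^\delta$. Let $F$ be either $S^2(E)$ or its
dual. By (c), $\omega_H(S^2(F)) = \omega_H(S^2(E))$. Comparing $k$
with the next power of $|H|$, we get from Lemma \ref{Blocks}
$$\Gamma_F(k,k) \le |H|^\delta k^\delta \qquad \mbox{for all} \ \ k
\ge 1.$$
For $k \le l$, the same lemma gives the two bounds
\begin{eqnarray*}
\Gamma_F(k,l) & \le & \Gamma_F(l,l) \ \le \ |H|^\delta l^\delta, \\
\Gamma_F(k,l) & \le & \Gamma_F(k,k) \, \Gamma_F(1, \lceil l/k \rceil)
\ \le \ 2 |H|^\delta k^{\delta - 1/4} l^{1/4}.
\end{eqnarray*}
The case $k \ge l$ is symmetric. Hence $F$ satisfies (\ref{Growth})
with $\eta = \min(\delta,1/4)$, which lies between $\delta/2$ and
$\delta$. As $\delta$ decreases to $\delta_0$, the number $1/2 -
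\delta$ tends to $1/q_0'$, and the two thresholds of Proposition
\ref{Sufficient} tend to
$$q_0' \qquad \mbox{and} \qquad q_0' \min \Big\{ \frac32 - \delta_0,
\ 1 + \delta_0 \Big\} = \min \Big\{ q_0' + 1, \ \frac32 \, q_0' - 1
\Big\}.$$
This proves the cotype inequalities for both $S^2(E)$ and its dual.
The type inequalities follow from Lemma \ref{Duality}. \fin

We can now give the operator space form of Bourgain's theorem.

\begin{The} \label{Bourgain} Let $E$ be an operator space and $1 < r
< \infty$. The following conditions are equivalent.
\begin{itemize}
\item[$1.$] $E$ is a B-convex operator space.
\item[$2.$] There is $p > 1$ such that $S^r(E)$ and all the spaces
$L^r_E(\Omega)$ have bounded Fourier type $p$ and cotype $p'$ with
respect to every compact group, with a common constant.
\item[$3.$] For some $p > 1$, the space $S^r(E)$ has bounded Fourier
type $p$ or bounded Fourier cotype $p'$ with respect to some infinite
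compact group.
\end{itemize}
In condition $2$ one can take any $p > 1$ with \ $p' > 1 + \frac12 \,
q(E)' \max(r,r')$.
\end{The}

\emph{Proof}. Assume condition 1, so that $q(E) > 1$. Put $\theta = 2
/ \max(r,r')$. If $r \ne 2$, then $S^r_n(E) = [S^{r_0}_n(E),
S^2_n(E)]_\theta$ with $r_0 = 1$ or $r_0 = \infty$. Using (d) and the
trivial bound at $r_0$, we obtain
$$\omega_H \big( S^2(S^r(E)) \big) \le |H|^{(1-\theta)/2} \,
\omega_H(S^2(E))^\theta.$$
This also holds for $r = 2$, by (c). By (\ref{Formula}), it follows
that $q(S^r(E))' \le q(E)'/\theta$. Theorem \ref{Sharp} then gives
both inequalities, in the stated range of $p$, for $S^2(S^r(E))$ and
hence for its subspace $S^r(E)$. Next, the $E$-valued simple
functions built on $n$ fixed disjoint sets of finite positive measure
form a copy of $\ell^r_n(E)$, which is a subspace of $S^r(E)$. These
spaces form a directed family with dense union in $L^r_E(\Omega)$. So
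$L^r_E(\Omega)$ satisfies the same inequalities, and condition 2
holds.

Clearly condition 2 implies condition 3. Assume condition 3. By
Proposition \ref{Necessary}, there is a group $H$ with
$\omega_H(S^r(E)) < |H|^{1/2}$. Since $S^2_n(E) = [S^r_n(E),
S^{r'}_n(E)]_{1/2}$, we get
$$\omega_H(S^2(E)) \le \omega_H(S^r(E))^{1/2} \,
\omega_H(S^{r'}(E))^{1/2} < |H|^{1/2}.$$
By (\ref{Formula}) we have $q(E) > 1$, which is condition 1. \fin

Suppose that $E$ has a non-trivial Fourier type or cotype, in the
sense of \cite{GP1}, with respect to an infinite compact group. By
Theorem 6.8 of \cite{GP1}, it satisfies condition 3 with $r = 2$, so
it is B-convex. The row and column spaces $R$ and $C$ show that the
converse fails, and therefore that boundedness cannot be replaced by
complete boundedness in Theorem \ref{Bourgain}. They are the examples
used in \cite{Pa} for Steinhaus type.

\begin{Cor} Let $E$ be $R$ or $C$. Then $q(E) = 4/3$, so that $E$
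satisfies the conditions of Theorem $\ref{Bourgain}$. However, for $p
> 1$, it has neither Fourier type $p$ nor Fourier cotype $p'$ in the
completely bounded sense with respect to any infinite compact group.
\end{Cor}

\emph{Proof}. We treat $R$, the other case being symmetric. Recall
from \cite{P1,P2} that the Haagerup tensor product commutes with
complex interpolation and that $S^p(E) = [C,R]_{1/p} \otimes_h E
\otimes_h [R,C]_{1/p}$. In particular
$$S^2(R) = [R \otimes_h R \otimes_h R, \ C \otimes_h R \otimes_h
C]_{1/2}.$$
The first space of this couple is Hilbertian, so $\omega_H(S^2(R))
\le |H|^{1/4}$. On the other hand, $S^p(R)$ contains isometrically
the space
$$R \otimes_h [R,C]_{1/p} = [S^2,S^1]_{1/p} = S^s, \qquad s =
\frac{2p}{p+1}.$$
Testing on the unit vectors of $\ell^s$, we get $\omega_H(S^p(R)) \ge
|H|^{1/s - 1/2}$ for every $H$. The case $p = 2$ and (\ref{Formula})
give $q(R) = 4/3$. Finally, if $R$ had Fourier type $p$ or cotype
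$p'$ in the completely bounded sense, then so would $S^p(R)$, by
Theorem 6.8 of \cite{GP1}. As $s < p$, this contradicts Proposition
\ref{Necessary}. \fin

\begin{Rem}
\emph{B-convexity of the Banach space underlying $E$ is not enough,
even for $E$-valued functions. Let $G_n$ be the finite group
generated by $n \ge 2$ anticommuting self-adjoint unitaries $g_1,
\ldots, g_n$, and let $z$ be the central projection $(1 -
\lambda(-1))/2$. Take $E = \min \ell^2$ and $y = \sum_k z
\lambda(g_k) \otimes \delta_k$. The anticommutation relations give
$\|y\|_{\Le^\infty_E} \le \sqrt2$, so $\|y\|_{\Le^p_E} \le \sqrt2 \,
|G_n|^{1/p}$. The function $\check y$ has norm $|G_n|/2$ at the $2n$
points $\pm g_k$, so $\|\check y\|_{p'} \ge \frac12 (2n)^{1/p'}
|G_n|^{1/p}$. Thus $\min \ell^2$ has no finite bounded Fourier cotype
with respect to $\prod_n G_n$. By Lemma \ref{Duality}, inequality
(\ref{Kunze}) fails on that group for $\max \ell^2$ and every $p >
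1$.}
\end{Rem}

\begin{Rem}
\emph{We make no claim at the endpoint $p = q(E)$. Nor have we been
able to decide whether assertion 2 of Theorem \ref{Sharp} holds for
all $p < q(E)$. It does when the degrees $d_\pi$ are bounded, with a
constant depending on the bound, since the two scales of norms are
then equivalent. In general the loss comes only from pairs of
projections $e, e'$ with very different traces. It disappears from
Proposition \ref{Sufficient} when $\eta = \delta/2$. This is the case
for $E = S^r$, where interpolation gives $\Gamma_E(k,l) \le
(kl)^{\delta/2}$ with $\delta = |1/r - 1/2|$, and the method yields
every $p < \min(r,r')$.}
\end{Rem}

\end{document}
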